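\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\B}{B^{p,w}_{I,\loc}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Assumption}{Assumption}
\renewcommand{\theAssumption}{\Alph{Assumption}}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\numberwithin{equation}{section}

\title{A short proof of existence and uniqueness\\ for L\'evy-driven Volterra equations}
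\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chong's existence and uniqueness theorem for nonlinear Volterra equations driven by a L\'evy basis. The theorem is obtained in its whole generality: moments of any order $p\in(0,2]$, measurable kernels and weights, inhomogeneous noise, finite or infinite memory, and the original constants in the size condition. One deterministic functional controls the noise. It shows that the stochastic integrals exist, it yields their predictable versions by an explicit approximation, and it turns the equation into a strict contraction once the weight is multiplied by a step function of time. Predictable projections, stochastic Fubini theorems and Gronwall-type lemmata are not needed.
\end{abstract}

\section{Introduction}

The subject of this note is the stochastic Volterra equation
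\begin{equation}\label{eq}
Y(t,x)=Y_0(t,x)+\int_I\int_{\R^d}G(t,x;s,y)\si(Y(s,y))\,\La(\dd s,\dd y),\quad (t,x)\in I\times\R^d.
\end{equation}
Its data are an interval $I$, which may be the whole real line, a random field $Y_0$, a measurable kernel $G$, a Lipschitz function $\si$ and a L\'evy basis $\La$.

Equations of this form describe mild solutions of stochastic PDEs. They were studied for Gaussian noise by Walsh \cite{Walsh}, and for the heat kernel with Poisson noise, in an $L^p$-setting, by Saint Loubert Bi\'e \cite{SLB}. The general result is due to Chong \cite[Thm.~4.4]{Chong}: if the kernel is small on each piece of a finite subdivision of time, then \eqref{eq} has exactly one solution in a weighted $L^p$-space. This contains the basic theorem for $I=[0,\infty)$, which is \cite[Thm.~3.1]{Chong}.

The Picard iteration in \cite{Chong} rests on three preparations. First, moments are estimated for general integrands, and a criterion from \cite{BJ} is invoked to show that the integrals in question are local martingales (Lemma~6.1 there). Second, predictable versions are obtained by combining the integrability theorem of \cite{CK}, a theorem of Lebedev on integrals with a parameter \cite{Lebedev}, the extended predictable projection, and the measurability of that projection in a parameter \cite{SY} (Lemma~6.2). Third, convergence is proved by expanding an $n$-fold nested integral inequality and counting the terms that do not vanish (Lemma~6.4). Subsequent papers such as \cite{CCK,Heavy} quote these lemmata, and we know of no other proof of the full theorem. There are shortcuts under extra hypotheses. For the heat kernel on $[0,\infty)$, an exponential weight makes the integral operator a contraction \cite{FK,Kevei}, and an adapted field that is continuous in probability always has a predictable version \cite[Prop.~B.1]{BQS}. Neither applies here. On $I=\R$ an exponential factor changes the solution space, and a measurable kernel provides no continuity.

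We replace each preparation by a direct argument based on one deterministic functional $N$.
\begin{enumerate}
\item Stochastic calculus is applied to simple integrands only. As $N$ is monotone, it then dominates the Daniell mean, and the general estimate follows from the definition of the integral, together with integrability.
\item The kernel $G(t,x;\cdot)$ is approximated in $N$ from a countable list of kernels, using only those that stop strictly before $t$. The resulting fields are visibly predictable.
\item The weight is multiplied by $K^j$ on the $j$th piece of the subdivision. This does not change the space, and for large $K$ a geometric series shows that one Picard step is a strict contraction.
\end{enumerate}

All three devices have classical origins. The computation for simple integrands is the one in \cite[Lemma~6.1]{Chong}, and estimating a Daniell mean by martingale inequalities is standard, see \cite{Bichteler} and \cite[Sect.~2]{Heavy}. The second step adapts the construction of measurable modifications by countably valued approximation, which goes back to Chung and Doob \cite{CD} and Cohn \cite{Cohn} and was streamlined by Ondrej\'at and Seidler \cite{OS13,OS26}. The third is a piecewise constant form of Bielecki's change of norm \cite{Bielecki,BP}, or equivalently, the familiar rescaling that shrinks the off-diagonal part of a triangular matrix. For subdivision conditions in the deterministic theory, see \cite[Chap.~9]{GLS}. What we add is the observation that these devices suffice for the whole theorem.

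Section~\ref{prelim} fixes the setting. Section~\ref{results} states the theorem and illustrates the method with the stochastic heat equation. The three steps above are carried out in Section~\ref{lemmata}, and Section~\ref{proofmain} completes the proof. The results of \cite{Chong} on heavy tails, $L^p$-continuity, stationarity and asymptotic stability are not treated here.

\section{Preliminaries}\label{prelim}

Let $I\subseteq\R$ be a non-degenerate interval, $d\geq0$ an integer and $p\in(0,2]$. We work on a stochastic basis $(\Omega,\F,(\F_t)_{t\in I},\mathbb P)$ with the usual conditions, agree that $0\cdot\infty=0$, and use the following notation.
\begin{center}
\begin{tabular}{p{1.7cm}p{12.3cm}}
$U$, $U_T$ & the sets $I\times\R^d$ and $(I\cap(-\infty,T])\times\R^d$, with points $u=(t,x)$;\\
$G_u$ & the function $(s,y)\mapsto G(t,x;s,y)$ on $U$;\\
$r$ & the exponent $p\wedge1$;\\
$\|X\|_p$ & $\E[|X|^p]^{1/p}$, so that $\|\cdot\|_p^r$ is subadditive and $\E[|X|^r]\leq\|X\|_p^r$;\\
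$\|\phi\|_p$ & for a random field $\phi$, the deterministic function $u\mapsto\|\phi(u)\|_p$;\\
$\tilde{\mathcal P}$ & the product of the predictable $\si$-field and the Borel $\si$-field of $\R^d$; a \emph{predictable field} is a $\tilde{\mathcal P}$-measurable map $\Omega\times U\to\R$.
\end{tabular}
\end{center}

A \emph{L\'evy basis} $\La$ assigns a random variable $\La(A)$ to each $A\in\tilde{\mathcal P}$ whose projection on $U$ is bounded. It is $\si$-additive in probability and compatible with the filtration, it charges no fixed time, and its values on disjoint deterministic sets are independent and infinitely divisible. The axioms are listed in \cite[Sect.~2]{Chong}; one of them says that $\La(A)$ is $\F_T$-measurable if $A\subseteq\Omega\times U_T$.

A \emph{simple} field is a finite sum $S=\sum_i\alpha_i\one_{A_i}$ with such sets $A_i$ and real $\alpha_i$, and its integral is $\int S\,\dd\La:=\sum_i\alpha_i\La(A_i)$. The \emph{Daniell mean} of a predictable field $H$ is
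\[
\|H\|_\La:=\sup\Big\{\E\Big[1\wedge\Big|\int S\,\dd\La\Big|\Big]\colon S\text{ simple},\ |S|\leq|H|\Big\}.
\]
By definition, $H$ is \emph{integrable} if $\|H-S_n\|_\La\to0$ for some simple $S_n$. In that case $\int H\,\dd\La$ is the limit in probability of $\int S_n\,\dd\La$, and it is linear in $H$ \cite{Bichteler,BJ}.

The \emph{characteristics} of $\La$ are defined by its canonical decomposition \cite[Thm.~3.2]{CK}: for simple $S$,
\begin{equation}\label{dec}
\int S\,\dd\La=\int Sb\,\dd\la+\int S\,\dd\La^{\mathrm c}+\int Sz\one_{\{|z|\leq1\}}\,\dd(\mu-\nu)+\int Sz\one_{\{|z|>1\}}\,\dd\mu.
\end{equation}
Here $\la$ is a $\si$-finite Borel measure on $U$ with $\la(\{t\}\times\R^d)=0$ for all $t$, and $b$ and $c\geq0$ are Borel functions. The Gaussian part $\La^{\mathrm c}$ has variance measure $c\,\dd\la$, and $\mu$ is a Poisson measure on $U\times\R$, relative to the filtration, with intensity $\nu(\dd u,\dd z)=\pi(u,\dd z)\,\la(\dd u)$, each $\pi(u,\cdot)$ being a L\'evy measure.

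We need three textbook facts \cite{Bichteler,JS}. First, $\E[\int F\,\dd\mu]=\E[\int F\,\dd\nu]$ for predictable $F\geq0$. Second, if $S$ is simple and $\E[\int|Sz|\one_{\{|z|>1\}}\,\dd\nu]<\infty$, then the process $M$ below is a martingale with the stated quadratic variation:
\begin{equation}\label{mart}
M_t:=\int_{U_t}S\,\dd\La^{\mathrm c}+\int_{U_t\times\R}Sz\,\dd(\mu-\nu),\qquad
[M]_t=\int_{U_t}S^2c\,\dd\la+\int_{U_t\times\R}|Sz|^2\,\dd\mu.
\end{equation}
Third, for $p\geq1$ all local martingales satisfy the Burkholder--Davis--Gundy inequality
\begin{equation}\label{BDG}
\|M_T\|_p\leq C_p\big\|[M]_T^{1/2}\big\|_p,\quad T\in I.
\end{equation}
As in \cite[Def.~4.2]{Chong}, $C_p>0$ denotes the best constant, and $C_p:=1$ for $p<1$.

We call $\La$ \emph{$p$-admissible} if $c\equiv0$ in the case $p<2$, and if the following holds everywhere on $U$, the integrals being absolutely convergent:
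\[
b_1:=b+\int_{|z|>1}z\,\pi(\cdot,\dd z)\ \text{ exists if }p\geq1,\qquad
b=\int_{|z|\leq1}z\,\pi(\cdot,\dd z)\ \text{ if }p<1.
\]
For such $\La$, let $m:=c+\int_\R|z|^p\,\pi(\cdot,\dd z)\in[0,\infty]$, and let $a:=|b_1|$ if $p\geq1$ and $a:=0$ if $p<1$. The functional announced in the Introduction is
\begin{equation}\label{N}
N(f):=C_p\Big(\int|f|^pm\,\dd\la\Big)^{1/p}+\int|f|a\,\dd\la,\qquad f\colon U\to\R\text{ Borel}.
\end{equation}
It is homogeneous and increasing in $|f|$, and $N^r$ is subadditive. It also obeys dominated convergence: if $f_n\to0$ $\la$-a.e., $|f_n|\leq f$ and $N(f)<\infty$, then $N(f_n)\to0$.

Finally, let $w\colon U\to(0,\infty)$ be a Borel function, and put $W:=w^{1/p}$. The space $\B$ consists of the predictable fields $\phi$ with
\[
\|\phi\|_{w,T}:=\sup_{u\in U_T}\frac{\|\phi(u)\|_p}{W(u)}<\infty\quad\text{for all }T\in I.
\]
A \emph{solution} to \eqref{eq} is a predictable field $Y$ such that, for each $u\in U$, the field $G_u\si(Y)$ is integrable and \eqref{eq} holds a.s. Two fields are identified if they agree a.s.\ at each point.

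\section{Existence and uniqueness results}\label{results}

To write the hypotheses compactly, put $\bar w:=w\vee|\si(0)|$ and $\beta(u):=\int|G_u|a\,\dd\la$, and for Borel $f\geq0$ let
\[
Q_u(f):=C_p\Big(\int|G_u|^pmf\,\dd\la\Big)^{1/p}+\Big(\beta(u)^{p-1}\int|G_u|af\,\dd\la\Big)^{1/p},
\]
the second term being absent if $p<1$. A \emph{subdivision} of $U_T$ is a partition into finitely many sets $V_0,\ldots,V_k$ of the form $(\text{interval})\times\R^d$, listed in increasing order of time.

\begin{Assumption}\label{ass}
The data of \eqref{eq} have the following properties.
\begin{enumerate}
\item $Y_0\in\B$.
\item $\si\colon\R\to\R$ is Lipschitz with constant $L\geq0$.
\item $G\colon U\times U\to\R$ is Borel, and $G_u$ vanishes outside $U_t$ for each $u=(t,x)$.
\item $\La$ is $p$-admissible.
\item For each $T\in I$, the function $\beta$ is bounded on $U_T$, and
\[
\sup_{u\in U_T}\frac1{w(u)}\int\big(|G_u|^pm+|G_u|a\big)\bar w\,\dd\la<\infty.
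\]
\item For each $T\in I$, some subdivision $V_0,\ldots,V_k$ of $U_T$ satisfies the size condition
\begin{equation}\label{size}
\rho:=\sup_{u\in U_T}\max_{0\leq j\leq k}\bigg(\frac{L\,Q_u(w\one_{V_j})}{W(u)}\bigg)^r<1.
\end{equation}
\end{enumerate}
\end{Assumption}

\begin{Theorem}[{Chong \cite[Thms.~4.4 and 4.7(3)]{Chong}}]\label{main}
If Assumption~\ref{ass} holds, then $\B$ contains exactly one solution $Y$ to \eqref{eq}. For each $T\in I$, the map $Y_0\mapsto Y$ is Lipschitz with respect to $\|\cdot\|_{w,T}$.
\end{Theorem}

The result for finite memory is a special case.

\begin{Corollary}[{Chong \cite[Thm.~3.1]{Chong}}]\label{cor}
Let $I=[0,\infty)$ and $w\equiv1$, and grant (1)--(4) of Assumption~\ref{ass}. Suppose that for all $T\in I$ and $\epsilon>0$ some subdivision of $U_T$ satisfies
\begin{equation}\label{eps}
\sup_{u\in U_T}\max_j\int_{V_j}\big(|G_u|^pm+|G_u|a\big)\,\dd\la<\epsilon.
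\end{equation}
Then the conclusions of Theorem~\ref{main} hold.
\end{Corollary}

\begin{Remark}\label{rem}\leavevmode
\begin{enumerate}
\item Assumption~\ref{ass} regroups the eight conditions of \cite[Thm.~4.4]{Chong}. Items (1)--(3) are the same, and our (4) and (5) together are (4)--(7) there. Our $\rho$ is exactly the quantity required to be less than $1$ in condition (8) there, with $L=C_{\si,1}$ and $C_p=C_p^{\mathrm{BDG}}$.

\item The arXiv text of \cite{Chong} prints $w\vee\si(0)$ in place of $\bar w$, while its proof works with $|\si(0)|$. The absolute value cannot be omitted. Indeed, take $d=0$, $I=\R$, $p=1$, $\La(\dd s)=\dd s$, $G(t;s)=\ee^{s-t}\one_{\{s\leq t\}}$, $w(t)=\ee^t$, $Y_0\equiv0$, $\si\equiv-1$ and $L=0$. All conditions hold with $w\vee\si(0)=w$, but the only solution $Y\equiv-1$ is not in $B^{1,w}_{\R,\loc}$.

\item Conditions (5) and (6) enter the proof only through Lemma~\ref{weight}. Theorem~\ref{main} therefore holds whenever (1)--(4) and the conclusion of that lemma do.
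\end{enumerate}
\end{Remark}

The last remark gives slightly more than the original theorem.

\begin{Example}
Consider the stochastic heat equation on $I=\R$ with $d\geq1$, so that $G(t,x;s,y)=g_\alpha(t-s,x-y)$ with
\[
g_\alpha(t,x)=(4\pi t)^{-d/2}\exp\Big(-\frac{|x|^2}{4t}-\alpha t\Big)\one_{\{t>0\}},\quad\alpha\in\R.
\]
Let $p<1+2/d$, and let $\La$ be $p$-admissible, with $\la$ the Lebesgue measure, constant characteristics and $m<\infty$. Then $N(g_\gamma)$ is finite for $\gamma>0$, and it tends to $0$ as $\gamma\to\infty$ by dominated convergence. Suppose that $\si$ is Lipschitz with $\si(0)=0$, and take $W(t,x)=\ee^{\eta t}$. Since $\bar w=w$ and $N(G_uW)=N(g_{\alpha+\eta})W(u)$, the conclusion of Lemma~\ref{weight} holds with $W_T=W$ for all large $\eta$. Hence \eqref{eq} has a unique solution in $B^{p,w}_{\R,\loc}$ for every $Y_0$ in that space. This includes the case $\alpha\leq0$, $p\geq1$, $b_1\neq0$, in which $\beta\equiv\infty$ and Assumption~\ref{ass} fails.
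\end{Example}

\section{Three lemmata}\label{lemmata}

Conditions (3) and (4) of Assumption~\ref{ass} are in force throughout this section. The first lemma contains all the stochastic calculus that we use.

\begin{Lemma}\label{moment}
Let $T\in I$, and let $H$ be a predictable field that vanishes outside $U_T$. If $\|H\|_p$ is finite everywhere and $N(\|H\|_p)<\infty$, then $H$ is integrable, its integral is $\F_T$-measurable, and
\begin{equation}\label{est}
\Big\|\int H\,\dd\La\Big\|_p\leq N(\|H\|_p).
\end{equation}
\end{Lemma}

\begin{proof}
a) Let $H$ be simple. By Tonelli's theorem,
\begin{equation}\label{ton}
\E\Big[\int|H|^pc\,\dd\la+\int|Hz|^p\,\dd\mu\Big]=\int\|H\|_p^p\,m\,\dd\la<\infty.
\end{equation}
As $H$ takes finitely many values, $|Hz|$ is at most a constant times $|Hz|^p$ on $\{|z|\leq1\}$ if $p<1$, and on $\{|z|>1\}$ if $p\geq1$. So $Hz$ is $\mathbb P\otimes\nu$-integrable on that set, and its compensator may be moved to or from the drift in \eqref{dec}.

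For $p<1$ this gives $\int H\,\dd\la$-free form $\int H\,\dd\La=\int Hz\,\dd\mu$, a sum over the atoms of $\mu$. Thus $|\int H\,\dd\La|^p\leq\int|Hz|^p\,\dd\mu$, and \eqref{est} follows from \eqref{ton}.

For $p\geq1$ it gives $\int H\,\dd\La=M_T+\int Hb_1\,\dd\la$, with $M$ as in \eqref{mart} for $S=H$. The variable $[M]_T^{p/2}$ is bounded by the expression in square brackets in \eqref{ton}: there is equality for $p=2$, and for $p<2$ we use $c\equiv0$ and the subadditivity of $x\mapsto x^{p/2}$. By \eqref{BDG}, $\|M_T\|_p$ is therefore at most the first term of $N(\|H\|_p)$. By Minkowski's integral inequality, $\|\int Hb_1\,\dd\la\|_p$ is at most the second.

b) Since $\E[1\wedge|X|]\leq\|X\|_p^r$ and $N$ is increasing, a) implies $\|H\|_\La\leq N(\|H\|_p)^r$ for every $H$ as in the lemma. Given such an $H$, choose simple $S_n\to H$ pointwise with $|S_n|\leq|H|$. Dominated convergence, first for $\mathbb P$ and then for $N$, yields
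\[
\|H-S_n\|_\La\leq N(\|H-S_n\|_p)^r\to0.
\]
So $H$ is integrable, and its integral is the limit in probability of the $\F_T$-measurable variables $\int S_n\,\dd\La$. These satisfy $\|\int S_n\,\dd\La\|_p\leq N(\|H\|_p)$ by a), and Fatou's lemma gives \eqref{est}.
\end{proof}

For predictable fields $Z_l$, we write $\lim_lZ_l$ for the field that equals the pointwise limit where this exists in $\R$, and $0$ elsewhere. It is again predictable.

\begin{Lemma}\label{version}
Let $\psi$ be a predictable field such that $h:=\|\psi\|_p$ is finite everywhere and $N(G_uh)<\infty$ for all $u\in U$. Then there is a predictable field $Z$ with $Z(u)=\int G_u\psi\,\dd\La$ a.s.\ for every $u\in U$.
\end{Lemma}

\begin{proof}
For rational $q\in I$, consider the Borel functions $g$ that vanish outside $U_q$ and satisfy $N(gh)<\infty$, with the pseudometric $N((g-g')h)^r$. This space is separable, because $g\mapsto(ghm^{1/p},gha)$ embeds it into the separable space $L^p(\la)\times L^1(\la)$. Choose a countable dense subset for each $q$, and arrange all the resulting pairs $(g,q)$ in one sequence $(g_n,q_n)$. By Lemma~\ref{moment}, $\xi_n:=\int g_n\psi\,\dd\La$ exists and is $\F_{q_n}$-measurable.

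For $l\in\mathbb N$ and $u=(t,x)$ with $t>\inf I$, define
\[
n_l(u):=\min\big\{n\colon q_n<t,\ N((G_u-g_n)h)<2^{-l}\big\},\qquad Z_l(u):=\xi_{n_l(u)}.
\]
The set is not empty, since $\la(\{t\}\times\R^d)=0$ and dominated convergence give $N((G_u-G_u\one_{U_q})h)\to0$ as $q\uparrow t$. If $t=\inf I$, then $N(G_uh)=0$, and we put $Z_l(u):=0$.

By Tonelli's theorem, $N((G_u-g_n)h)$ is a Borel function of $u$. Hence $\{n_l=n\}$ is a Borel subset of $(q_n,\infty)\times\R^d$, and $Z_l=\sum_n\xi_n\one_{\{n_l=n\}}$ is predictable. For every $u$, Lemma~\ref{moment} gives
\[
\E\Big[\sum_l\Big|Z_l(u)-\int G_u\psi\,\dd\La\Big|^p\Big]\leq\sum_l2^{-lp}<\infty.
\]
So $Z_l(u)\to\int G_u\psi\,\dd\La$ a.s., and we may take $Z:=\lim_lZ_l$.
\end{proof}

The last lemma is deterministic. It trades the subdivision for an equivalent weight.

\begin{Lemma}\label{weight}
Let Assumption~\ref{ass} hold and $T\in I$. There are constants $D<\infty$ and $\kappa\in[0,1)$ and a Borel function $W_T$ on $U_T$ with $W\leq W_T\leq DW$ such that, for all $u\in U_T$,
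\begin{equation}\label{two}
N(G_u\bar w^{1/p})\leq DW(u)\qquad\text{and}\qquad L\,N(G_uW_T)\leq\kappa W_T(u).
\end{equation}
\end{Lemma}

\begin{proof}
H\"older's inequality for the measure $|G_u|a\,\dd\la$, whose mass is $\beta(u)$, shows that
\begin{equation}\label{holder}
N(G_uf^{1/p})\leq Q_u(f),\quad f\geq0.
\end{equation}
(For $p<1$ the two sides coincide.) With $f=\bar w$, condition (5) gives the first bound in \eqref{two}.

For the second, take $V_0,\ldots,V_k$ and $\rho$ from \eqref{size}. Choose $K>1$ so large that $\kappa^r:=\rho/(1-K^{-r})<1$, and set
\[
W_T:=K^jW\quad\text{on }V_j,\qquad j=0,\ldots,k.
\]
If $u\in V_j$, then $G_u$ vanishes outside $V_0\cup\dots\cup V_j$. By the subadditivity of $N^r$, \eqref{holder} and \eqref{size},
\[
\big(L\,N(G_uW_T)\big)^r\leq\sum_{i=0}^jK^{ir}\big(L\,Q_u(w\one_{V_i})\big)^r\leq\rho\,W(u)^r\sum_{i=0}^jK^{ir}\leq\kappa^rW_T(u)^r.
\]
Finally, enlarge $D$ so that $D\geq K^k$.
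\end{proof}

\section{Proof of the main theorem}\label{proofmain}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{main}}}]
For each $T\in I$ take $D$, $\kappa$ and $W_T$ from Lemma~\ref{weight}, and put
\[
|\phi|_T:=\sup_{u\in U_T}\frac{\|\phi(u)\|_p}{W_T(u)}.
\]
Then $|\cdot|_T^r$ is subadditive, and $|\phi|_T\leq\|\phi\|_{w,T}\leq D|\phi|_T$.

a) Let $\phi\in\B$. Since $|\si(\phi)|^p\leq2^p(|\si(0)|^p+L^p|\phi|^p)$, for each $T$ there is a constant $C$ with $\|\si(\phi)\|_p\leq C\bar w^{1/p}$ on $U_T$. The first bound in \eqref{two} gives $N(G_u\|\si(\phi)\|_p)\leq CDW(u)$ for $u\in U_T$. By Lemmata~\ref{moment} and \ref{version},
\[
J\phi(u):=Y_0(u)+\int G_u\si(\phi)\,\dd\La
\]
exists for all $u\in U$ and has a predictable version, which belongs to $\B$. The solutions to \eqref{eq} in $\B$ are the fixed points of $J$.

b) For $\phi,\phi'\in\B$ and $u\in U_T$, Lemma~\ref{moment} and the second bound in \eqref{two} yield
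\[
\|J\phi(u)-J\phi'(u)\|_p\leq L\,N(G_u\|\phi-\phi'\|_p)\leq L\,N(G_uW_T)\,|\phi-\phi'|_T\leq\kappa W_T(u)\,|\phi-\phi'|_T.
\]
In other words,
\begin{equation}\label{contr}
|J\phi-J\phi'|_T\leq\kappa\,|\phi-\phi'|_T.
\end{equation}
As $\kappa<1$ and $T$ is arbitrary, this proves uniqueness.

c) Let $\phi_0:=0$ and $\phi_{n+1}:=J\phi_n$; these fields do not depend on $T$. By \eqref{contr}, $|\phi_{n+1}-\phi_n|_T\leq\kappa^n|\phi_1|_T$ for every $T$. Hence $\E[\sum_n|\phi_{n+1}(u)-\phi_n(u)|^r]<\infty$ for each $u$, and since $r\leq1$, the sequence $\phi_n(u)$ converges a.s. By Fatou's lemma, the predictable field $Y:=\lim_n\phi_n$ satisfies
\[
|Y-\phi_n|_T^r\leq|\phi_1|_T^r\sum_{i\geq n}\kappa^{ir}\to0,\quad T\in I.
\]
So $Y\in\B$, and $|JY-Y|_T^r\leq\kappa^r|Y-\phi_n|_T^r+|\phi_{n+1}-Y|_T^r\to0$. Thus $Y$ solves \eqref{eq}.

d) If $Y'$ is the solution for $Y_0'\in\B$, then $Y-Y'=(Y_0-Y_0')+(JY-JY')$. By \eqref{contr}, $(1-\kappa^r)|Y-Y'|_T^r\leq|Y_0-Y_0'|_T^r$, which gives the Lipschitz property.
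\end{proof}

\begin{proof}[\textbf{\textup{Proof of Corollary~\ref{cor}}}]
Here $w$ and $\bar w$ are constant, so taking $\epsilon=1$ in \eqref{eps} and summing over the subdivision gives condition (5). In particular, $\beta$ is bounded on $U_T$. For general $\epsilon$, \eqref{eps} then implies $Q_u(\one_{V_j})\leq C\epsilon^{1/p}$ for all $u\in U_T$ and all $j$, with $C$ independent of $\epsilon$. A small $\epsilon$ gives \eqref{size}, and Theorem~\ref{main} applies.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BQS} R.M. Balan, L. Quer-Sardanyons, and J. Song. Existence of density for the stochastic wave equation with space-time homogeneous Gaussian noise. arXiv:1805.06936, 2018.

\bibitem{BP} M. Bessenyei and Z. P\'ales. Applications of the Bielecki renorming technique. arXiv:2001.07538, 2020.

\bibitem{Bichteler} K. Bichteler. \emph{Stochastic Integration with Jumps}. Cambridge University Press, Cambridge, 2002.

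\bibitem{BJ} K. Bichteler and J. Jacod. Random measures and stochastic integration. In G. Kallianpur, editor, \emph{Theory and Application of Random Fields}, pages 1--18. Springer, Berlin, 1983.

\bibitem{Bielecki} A. Bielecki. Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires. \emph{Bull. Acad. Polon. Sci. Cl. III}, 4:261--264, 1956.

\bibitem{CCK} B. Chen, C. Chong, and C. Kl\"uppelberg. Simulation of stochastic Volterra equations driven by space--time L\'evy noise. arXiv:1501.01645, 2015.

\bibitem{Chong} C. Chong. L\'evy-driven Volterra equations in space and time. \emph{J. Theor. Probab.}, 30(3):1014--1058, 2017. Statements are cited from arXiv:1407.8092.

\bibitem{Heavy} C. Chong. Stochastic PDEs with heavy-tailed noise. \emph{Stoch. Process. Appl.}, 127(7):2262--2280, 2017.

\bibitem{Kevei} C. Chong and P. Kevei. Intermittency for the stochastic heat equation with L\'evy noise. \emph{Ann. Probab.}, 47(4):1911--1948, 2019.

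\bibitem{CK} C. Chong and C. Kl\"uppelberg. Integrability conditions for space--time stochastic integrals: Theory and applications. \emph{Bernoulli}, 21(4):2190--2216, 2015.

\bibitem{CD} K.L. Chung and J.L. Doob. Fields, optionality and measurability. \emph{Amer. J. Math.}, 87:397--424, 1965.

\bibitem{Cohn} D.L. Cohn. Measurable choice of limit points and the existence of separable and measurable processes. \emph{Z. Wahrscheinlichkeitstheorie verw. Geb.}, 22(2):161--165, 1972.

\bibitem{FK} M. Foondun and D. Khoshnevisan. Intermittence and nonlinear parabolic stochastic partial differential equations. \emph{Electron. J. Probab.}, 14:548--568, 2009.

\bibitem{GLS} G. Gripenberg, S.-O. Londen, and O. Staffans. \emph{Volterra Integral and Functional Equations}. Cambridge University Press, Cambridge, 1990.

\bibitem{JS} J. Jacod and A.N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Springer, Berlin, 2nd edition, 2003.

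\bibitem{Lebedev} V.A. Lebedev. The Fubini theorem for stochastic integrals with respect to $L^0$-valued random measures depending on a parameter. \emph{Theory Probab. Appl.}, 40(2):285--293, 1995.

\bibitem{OS13} M. Ondrej\'at and J. Seidler. On existence of progressively measurable modifications. \emph{Electron. Commun. Probab.}, 18(20):1--6, 2013.

\bibitem{OS26} M. Ondrej\'at and J. Seidler. A note on measurable modifications. \emph{Kybernetika}, 62(1):7--17, 2026.

\bibitem{SLB} E. Saint Loubert Bi\'e. \'Etude d'une EDPS conduite par un bruit poissonnien. \emph{Probab. Theory Relat. Fields}, 111(2):287--321, 1998.

\bibitem{SY} C. Stricker and M. Yor. Calcul stochastique d\'ependant d'un param\`etre. \emph{Z. Wahrscheinlichkeitstheorie verw. Geb.}, 45(2):109--133, 1978.

\bibitem{Walsh} J.B. Walsh. An introduction to stochastic partial differential equations. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint Flour XIV -- 1984}, volume 1180 of \emph{Lecture Notes in Mathematics}, pages 265--439. Springer, Berlin, 1986.

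\end{thebibliography}
\end{document}
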